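# Sum rules and exact amplitude relations for the critical structure factors of bilinear fields in O(N) models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the structure factors of the energy density and of the traceless quadratic tensor in the high-temperature phase of the three-dimensional O(N) model. We show that the four subleading large-momentum amplitudes are fixed exactly by conformal data, the hyperscaling ratio $R_\xi^+$, and the leading amplitude of the energy correlator. We also derive a superconvergence sum rule for the spectral functions. Combined with a four-loop series, these relations yield closed approximations valid for all momenta. For $N=2$ we find the correlation-length ratio $X_T=0.0417(5)$ and the amplitudes $T_1=1.814(7)$, $T_2=20.4(4)$, $T_3=-21.1(4)$. The last two have the opposite sign to previous estimates. Finally, we extend the $\epsilon$ expansion of the leading amplitudes from $O(\epsilon)$ to $O(\epsilon^3)$.

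## I. INTRODUCTION

The O(N)-symmetric theory with interaction $\frac{u}{4!}(\vec\phi^{\,2})^2$ contains two scaling fields that are quadratic in the order parameter. They are the energy density $E=\vec\phi^{\,2}$ and the tensor $T_{ij}=\phi_i\phi_j-\delta_{ij}\vec\phi^{\,2}/N$. For $N=2$ the structure factor of $T_{ij}$ describes second-harmonic x-ray scattering at the nematic–smectic-A transition [1]. Both structure factors enter the strain correlations of systems with an elastic coupling [2].

The most complete calculation is due to Calabrese, Pelissetto, and Vicari [3]. They computed the small-momentum expansion to four loops, the large-momentum amplitudes $E_i$, $T_i$ to first order in $\epsilon=4-d$, and the tensor crossover exponent to six loops. They joined the two momentum regimes by Bray's dispersive method [4].

The exponents have since been superseded by the conformal bootstrap [5–7] and by seven-loop series [8]. We do not improve on them and take them as input. For the scaling functions we know of no later determination. The uncertainties on $E_i$ and $T_i$ range from 17% to several hundred percent, and for $N=2$ the interpolation of Ref. [3] misses the slope of the tensor function by about 30%.

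The short-distance behavior can be studied by conformal perturbation theory [9]. Caselle, Costagliola, and Magnoli [10] applied it to the Ising correlators, taking the normalization of the energy from simulations. Lucas *et al.* [11] showed that the ratio of the two leading coefficients in the expansion depends only on the exponents and on that normalization. What is missing is an accurate relation between the conformally normalized coupling and the correlation length.

In this paper we express that relation through the amplitude $E_1$, and we determine $E_1$ from spectral sum rules. Matching spectral functions to a short-distance expansion is a familiar idea in particle physics [12]. Here it provides a constraint that was not imposed in Ref. [3]. We obtain

$$
\begin{aligned}
X_E&=0.01337(23), & E_1&=1.224(3) & &(N=1),\\
X_T&=0.0417(5), & T_1&=1.814(7) & &(N=2),\\
X_T&=0.0463(5), & T_1&=1.920(8) & &(N=3),
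\end{aligned}\tag{1}
$$

where $X_{E,T}=\xi_{E,T}^2/\xi^2$ are ratios of squared second-moment correlation lengths. The errors on $X_{E,T}$ are about two to five times smaller than in Ref. [3], and those on $E_1$ and $T_1$ about a hundred times smaller. The relations and sum rules are exact under the standard assumptions stated below. The numerical values also involve an approximation of the spectral function, so their errors are estimates and not bounds.

The paper is organized as follows. Sec. II contains the exact relations and the three-loop $\epsilon$ expansion. In Sec. III we derive the sum rules, construct the interpolations, and compare with earlier work. The perturbative calculations are described in Apps. A and B.

## II. THE LARGE-MOMENTUM AMPLITUDES

### A. Scaling behavior

Let $\mathcal O=E,T$, and let $\xi$ be the second-moment correlation length of the order parameter. For $T\to T_c^+$ the connected two-point function behaves as

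$$
\widetilde G_{\mathcal O}(q)=B_{\mathcal O}+\chi_{\mathcal O}f_{\mathcal O}(y),\qquad y=q^2\xi^2. \tag{2}
$$

Here $B_{\mathcal O}$ is the analytic background and $\chi_{\mathcal O}$ is the singular part of the susceptibility. For small $y$ we write

$$
f_{\mathcal O}=1+\sum_{n\ge1}o_ny^n,\qquad X_{\mathcal O}=-o_1,\qquad Y_{\mathcal O}=-4o_2/o_1 .
$$

For large $y$ one has the Fisher–Langer form [3,13]

$$
f_{\mathcal O}(y)\approx \mathcal O_1\,y^{-\theta_{\mathcal O}}\left(1+\mathcal O_2\,y^{-a}+\mathcal O_3\,y^{-b}\right). \tag{3}
$$

In terms of the scaling dimensions $\Delta_{\mathcal O}$,

$$
\theta_{\mathcal O}=\frac d2-\Delta_{\mathcal O},\qquad a=\frac{\Delta_E}{2}=\frac{1-\alpha}{2\nu},\qquad b=\frac d2-a=\frac1{2\nu}. \tag{4}
$$

We abbreviate $\theta\equiv\theta_E=b-a=\alpha/2\nu$.

We assume hyperscaling and conformal invariance at the fixed point. We also assume the usual operator product expansion away from criticality, with coefficients analytic in the coupling [9].

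### B. Exact relations

We normalize each field so that $G_{\mathcal O}(r)=r^{-2\Delta_{\mathcal O}}$ at criticality, and denote by $C_{\mathcal O}$ the coefficient of $\langle\mathcal O\mathcal OE\rangle$. The high-temperature phase corresponds to the perturbation $\tau\int d^dx\,E$ with $\tau>0$. The combination $\kappa=\tau\xi^{1/\nu}$ is universal. Setting $\xi=1$, one has [9,10]

$$
G_{\mathcal O}(r)=r^{-2\Delta_{\mathcal O}}\left[1+C_{\mathcal O}\langle E\rangle r^{2a}-C_{\mathcal O}\kappa J\,r^{2b}+O(r^{2p})\right]. \tag{5}
$$

The constant $J$ comes from integrating the critical three-point function. With $\hat n$ a unit vector and the integral defined by analytic continuation,

$$
J=\int\frac{d^dz}{|z|^{2a}|z-\hat n|^{2a}}=\pi^{d/2}\,\frac{\Gamma(b)^2\,\Gamma(-\theta)}{\Gamma(a)^2\,\Gamma(2b)}. \tag{6}
$$

The first omitted terms are $\kappa^2r^{4b}$, $\kappa\langle E\rangle r^d$, and, for $\mathcal O=E$, the disconnected part $\langle E\rangle^2r^{4a}$. Hence $p=2\min(a,b)$.

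The quantities $\langle E\rangle$ and $-\chi_E$ are the first and second derivatives of the singular free energy, which is proportional to $\tau^{2-\alpha}$. The hyperscaling ratio $Q\equiv(R_\xi^+)^d$ is by definition $\alpha\tau^2\chi_E\xi^d$. Therefore

$$
\chi_E=\frac{Q}{\alpha\kappa^2},\qquad \langle E\rangle=-\frac{Q}{\alpha(1-\alpha)\kappa}. \tag{7}
$$

The Fourier transform of $r^{-2c}$ is $\Phi(c)\,q^{2c-d}$, with $\Phi(c)=\pi^{d/2}2^{d-2c}\,\Gamma(d/2-c)/\Gamma(c)$. Transforming Eq. (5) and comparing with Eq. (3) gives $E_1=\Phi(2a)/\chi_E$, so that

$$
\kappa^2=\frac{Q\,E_1}{\alpha\,\Phi(2a)}. \tag{8}
$$

The two subleading terms give

$$
\mathcal O_2=-\frac{C_{\mathcal O}\,Q}{\alpha(1-\alpha)\kappa}\,\frac{\Phi(\Delta_{\mathcal O}-a)}{\Phi(\Delta_{\mathcal O})},\qquad
\mathcal O_3=-C_{\mathcal O}\,\kappa J\,\frac{\Phi(\Delta_{\mathcal O}-b)}{\Phi(\Delta_{\mathcal O})}. \tag{9}
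$$

Thus $E_1$ determines $\kappa$, $E_2$, $E_3$, $T_2$, and $T_3$. In the ratio of the two expressions (9), both $Q$ and $C_{\mathcal O}$ drop out:

$$
\frac{\mathcal O_3}{\mathcal O_2}=-E_1R_{\mathcal O},\qquad
R_{\mathcal O}=\frac ab\,\frac{\Gamma(b)^2\Gamma(2a)\Gamma(1-\theta)}{\Gamma(a)^2\Gamma(2b)\Gamma(1+\theta)}\,
\frac{\Gamma(b+\theta_{\mathcal O})\Gamma(b-\theta_{\mathcal O})}{\Gamma(a+\theta_{\mathcal O})\Gamma(a-\theta_{\mathcal O})}. \tag{10}
$$

These formulae also apply to the order parameter. As a check, consider the two-dimensional Ising model, with $\xi$ replaced by the inverse mass gap. There $Q=1/2\pi$, $E_1=1$, and $\alpha\Phi(2a)\to2\pi$, so Eq. (8) returns the exact result $\kappa=1/2\pi$.

Equation (9) shows that $T_2$ has a pole at $\alpha=0$. For $N=2,3$ in three dimensions, $C_T$ and both $\Phi$ factors are positive while $\alpha<0$. Hence $T_2>0$ and $T_3<0$. At first order in $\epsilon$, instead, $\alpha>0$ for $N<4$. The truncated expansion therefore lies on the other side of the pole and gives the wrong signs.

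### C. The ε expansion: three-loop results

It is convenient to factor out the exponent and write

$$
\mathcal O_1=\exp(\theta_{\mathcal O}\ell_{\mathcal O}),\qquad X_{\mathcal O}=\tfrac16\,\theta_{\mathcal O}\,\rho_{\mathcal O}. \tag{11}
$$

By Eqs. (2) and (3), $\ell_{\mathcal O}$ is the value of $\ln q^2\xi^2$ at which the critical correlator equals the off-critical correlator at zero momentum. The background cancels in this condition. The calculation of App. A gives, up to $O(\epsilon^3)$,

$$
\begin{aligned}
\ell_E&=\ell_0+\frac{(N+2)\,\epsilon^2}{(N+8)^2}\left[7\zeta(3)+\frac76\lambda-\frac{39}{8}\right],\\
\ell_T&=\ell_0+\frac{\epsilon^2}{(N+8)^2}\left[14\zeta(3)+\frac76(N+2)\lambda-\frac{53N+234}{24}\right],\\
\ell_0&=2+\left(1-\frac{\pi^2}{12}\right)\epsilon+\left(\frac23-\frac{\zeta(3)}2\right)\epsilon^2,
\end{aligned}\tag{12}
$$

where $\lambda=\frac{2}{\sqrt3}\,\mathrm{Cl}_2(\pi/3)=1.171954$. Since $\theta_{\mathcal O}=O(\epsilon)$, this determines $E_1$ and $T_1$ through order $\epsilon^3$. The same integrals give

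$$
\begin{aligned}
\rho_E&=1+\frac{(N+2)\,\epsilon^2}{(N+8)^2}\left[\frac14-\frac{21}{8}\zeta(3)-\frac76\lambda\right],\\
\rho_T&=1+\frac{\epsilon^2}{(N+8)^2}\left[\frac{3N+8}{16}+\frac{21(N-8)}{32}\zeta(3)-\frac76(N+2)\lambda\right].
\end{aligned}\tag{13}
$$

Equations (10) and (12) can be tested against the two-loop calculation of Ref. [3]. Expanding them, we find

$$
\mathcal O_2+\mathcal O_3=\theta\,\mathcal O_2\left[1+\left(\frac14+\frac{\pi^2}{12}\right)\epsilon-\frac\theta2+O(\epsilon^2)\right]. \tag{14}
$$

We insert the $O(\epsilon)$ expressions for $E_2$ and $T_2$ of Ref. [3], together with

$$
\theta=\frac{4-N}{2(N+8)}\,\epsilon-\frac{(N+2)(13N+44)}{2(N+8)^3}\,\epsilon^2+O(\epsilon^3).
$$

This reproduces their $O(\epsilon^2)$ results for $E_2+E_3$ and $T_2+T_3$ for all $N$, except for the sign of the rational term in the tensor sum. That sign appears to be a misprint, since their numerical value corresponds to ours.

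The $\zeta(3)$ and $\lambda$ terms of $X_E$ also agree with Ref. [3]. Its three-loop rational term, and the three-loop term of $X_T$, do not agree with the tables of the preprint. For $N=0$ the group factors of $E$ and $T$ coincide, so $X_E=X_T$. Equation (13) passes this test and those tables do not.

## III. THE STRUCTURE FACTORS IN THREE DIMENSIONS

### A. Sum rules

As in Ref. [3], we assume that the spectrum starts at the two-particle threshold $y=-4S_M^+$. Since $1-S_M^+\approx4\times10^{-4}$, we set $S_M^+=1$; the factor is restored by $4\to4S_M^+$. The spectral representation is

$$
G_{\mathcal O}(r)=\chi_{\mathcal O}\mathcal O_1\frac{\sin\pi\theta_{\mathcal O}}{\pi}\int_4^\infty dx\,x^{-\theta_{\mathcal O}}F(x/4)\,\frac{e^{-r\sqrt x}}{4\pi r}. \tag{15}
$$

Define $M(s)=\int_1^\infty dz\,z^{-1-s}F(z)$. For $\mathrm{Re}\,\sigma>2-2\theta_{\mathcal O}$ the two integrations can be exchanged, giving

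$$
\int_0^\infty dr\,r^\sigma G_{\mathcal O}(r)=\chi_{\mathcal O}\mathcal O_1\frac{\sin\pi\theta_{\mathcal O}}{\pi^2}\,4^{-\theta_{\mathcal O}-\sigma/2}\,\Gamma(\sigma)\,M(\theta_{\mathcal O}-1+\sigma/2). \tag{16}
$$

By Eq. (5), the left side continues to the half plane $\mathrm{Re}\,\sigma>2-2\theta_{\mathcal O}-2p$. Its only singularities there are simple poles at $\theta_{\mathcal O}-1+\sigma/2=0,\,-a,\,-b$. This has three consequences.

First, $M(s)$ has poles at $s=0,-a,-b$, with residues $c_0=1$ and

$$
c_1=\mathcal O_2\,4^{-a}\,\frac{\sin\pi(\theta_{\mathcal O}+a)}{\sin\pi\theta_{\mathcal O}},\qquad
c_2=\mathcal O_3\,4^{-b}\,\frac{\sin\pi(\theta_{\mathcal O}+b)}{\sin\pi\theta_{\mathcal O}}. \tag{17}
$$

Second, the points $\sigma=2,4,\dots$ give the moments of $G_{\mathcal O}$. For $\alpha<0$ the continuation to $\sigma=2$ removes precisely the background. Thus

$$
\mathcal O_1=\frac{4^{\theta_{\mathcal O}}\,\pi}{M(\theta_{\mathcal O})\sin\pi\theta_{\mathcal O}},\qquad
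o_n=\left(-\frac14\right)^n\frac{M(\theta_{\mathcal O}+n)}{M(\theta_{\mathcal O})}. \tag{18}
$$

These two statements are equivalent to the representation used in Ref. [3].

Third, consider $\sigma=0$. For $N=1,2,3$ we have $p>1.4$ and $1-\theta_{\mathcal O}<1.1$, so this point lies inside the half plane. It is not a pole of the left side, because none of $\theta_{\mathcal O}$, $\theta_{\mathcal O}+a$, $\theta_{\mathcal O}+b$ equals one. But $\Gamma(\sigma)$ has a pole there. Therefore

$$
\boxed{M(\theta_{\mathcal O}-1)=0.} \tag{19}
$$

This superconvergence rule says that $f_{\mathcal O}$ contains no $1/y$ term. The interpolations of Ref. [3] do not impose it. For $f_T$ the resulting spurious term is of the same order as the Fisher–Langer corrections, since $\theta_T+a\approx\theta_T+b\approx1$.

Equation (19) makes an accurate calculation possible. Once the poles are subtracted, $M(s)$ is a smooth function, known exactly at $s=\theta_{\mathcal O}-1$ and constrained by perturbation theory for $s\ge\theta_{\mathcal O}+1$. The required value $M(\theta_{\mathcal O})$ lies in between, so it follows by interpolation rather than extrapolation.

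### B. The fixed-dimension expansion: four-loop results

We need one perturbative quantity,

$$
Y_{\mathcal O}=\frac{M(\theta_{\mathcal O}+2)}{M(\theta_{\mathcal O}+1)}. \tag{20}
$$

Unlike $X_{\mathcal O}$, it does not involve $\widetilde G_{\mathcal O}(0)$, so it is free of the background and can be expanded directly. In App. B we obtain its series from the four-loop integrals of Ref. [3].

The terms decrease quickly, see Table I. We sum them at the fixed-point couplings used in Ref. [3], $\bar g^*=1.405,\,1.402,\,1.395$ for $N=1,2,3$. We assign an error of 0.004, about three times the largest four-loop term.

**Table I.** The ratio $Y_{\mathcal O}$. The last column converts the resummed coefficient ratios of Ref. [3], using the exponents of Table II.

| $\mathcal O,N$ | series | $Y_{\mathcal O}$ | Ref. [3] |
|---|---|---|---|
| $E,1$ | $0.6-0.11111\bar g-0.00660\bar g^2-0.00012\bar g^3$ | 0.4305 | 0.429(2) |
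| $E,2$ | $0.6-0.13333\bar g-0.00712\bar g^2+0.00021\bar g^3$ | 0.3997 | 0.396(2) |
| $E,3$ | $0.6-0.15152\bar g-0.00736\bar g^2+0.00050\bar g^3$ | 0.3757 | 0.367(4) |
| $T,2$ | $0.6-0.06667\bar g-0.00478\bar g^2+0.00024\bar g^3$ | 0.4978 | 0.500(4) |
| $T,3$ | $0.6-0.06061\bar g-0.00445\bar g^2+0.00044\bar g^3$ | 0.5080 | 0.509(2) |

### C. Interpolations of the structure factors

We now approximate the spectral function by

$$
F(z)=\sum_{j=0}^4c_jz^{-p_j},\qquad M(s)=\sum_{j=0}^4\frac{c_j}{s+p_j}, \tag{21}
$$

with $(p_0,p_1,p_2,p_3)=(0,a,b,d/2)$. The first three terms are exact. The fourth represents the second-order terms of Eq. (5), whose exponents are all close to $d/2$. The fifth describes the threshold region. Its exponent is arbitrary, so we take $p_4=4$ and vary it between 2 and 8.

The corresponding structure factor is

$$
f_{\mathcal O}(y)=\frac1{M(\theta_{\mathcal O})}\sum_{j=0}^4\frac{c_j}{\theta_{\mathcal O}+p_j}\;{}_2F_1\!\left(1,\theta_{\mathcal O}+p_j;\theta_{\mathcal O}+p_j+1;-\frac y4\right). \tag{22}
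$$

For given $E_1$, Eqs. (8), (9), and (17) fix $c_1$ and $c_2$. Equations (19) and (20) are then two linear equations for $c_3$ and $c_4$. For $\mathcal O=E$, the first of Eqs. (18) becomes a self-consistency condition that determines $E_1$. For $\mathcal O=T$ it gives $T_1$. In both cases $X_{\mathcal O}$ is an output.

We first test the method on an exactly solved case, the connected spin correlator of the two-dimensional Ising model below $T_c$ [14]. It has a two-particle threshold and $\theta_{\mathcal O}=7/8$, and it obeys Eq. (19) because its short-distance expansion has no pure $\ln r$ term. In units of the particle mass, the unsubtracted correlator behaves as $r^{-1/4}[1-\frac r2\ln(re^{\gamma_{\rm Euler}}/8)+\dots]$. A relative term $r^{2c}$ contributes $[\Gamma(1/8)/\Gamma(1/8-c)]^2z^{-c}$ to $F$, so

$$
F\approx1+z^{-1/2}(0.9697\ln z+0.5591).
$$

The two-particle form factor gives $Y=4/7$ and $4X=2/5$, to about one part in a thousand. Adding $c_3z^{-1}+c_4z^{-p_4}$ and using only $Y$, our procedure returns $4X=0.396,\,0.401,\,0.405$ for $p_4=2,4,8$. The range brackets the known value.

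The three-dimensional input is listed in Table II, the solutions in Table III, and the final estimates in Table IV.

**Table II.** Input data. Dimensions and three-point coefficients are from Refs. [5–7], and $Q$ is from Refs. [15–17].

| $N$ | $\Delta_E$ | $\Delta_T$ | $C_E$ | $C_T$ | $Q$ |
|---|---|---|---|---|---|
| 1 | 1.412625 | | 1.53244 | | 0.01899(10) |
| 2 | 1.51136(22) | 1.23629(11) | 0.83091(3) | 1.25213(14) | $[0.3562(10)]^3$ |
| 3 | 1.59489(59) | 1.20954(23) | 0.5055(11) | 0.98348(39) | $[0.424(3)]^3$ |

**Table III.** Values of Eqs. (9) and (10), and coefficients of Eq. (22) for $p_4=4$.

| $\mathcal O,N$ | $\mathcal O_2\sqrt{E_1}$ | $R_{\mathcal O}$ | $c_1$ | $c_2$ | $c_3$ | $c_4$ |
|---|---|---|---|---|---|---|
| $E,1$ | −1.2353 | 0.66690 | −0.9341 | 0.4085 | 0.072 | −0.368 |
| $E,2$ | −0.9519 | 1.05360 | 6.8215 | −7.3561 | 0.143 | −0.508 |
| $E,3$ | −0.6985 | 1.55377 | 0.7021 | −1.1871 | 0.197 | −0.689 |
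| $T,2$ | 20.169 | 1.05858 | −0.5920 | 0.2571 | −0.038 | −0.249 |
| $T,3$ | 2.0250 | 1.62542 | −0.2562 | −0.0311 | −0.036 | −0.268 |

**Table IV.** Final estimates, each followed by the result of Ref. [3].

| $\mathcal O,N$ | $X_{\mathcal O}$ | $\mathcal O_1$ | $\mathcal O_2$ | $\mathcal O_3$ |
|---|---|---|---|---|
| $E,1$ | **0.01337(23)** | **1.224(3)** | **−1.117(3)** | **0.912(3)** |
| Ref. [3] | 0.0140(5) | 1.3(3) | −0.7(1.3) | 0.3(1.7) |
| $E,2$ | **−0.00178(6)** | **0.9746(6)** | **−0.964(4)** | **0.990(4)** |
| Ref. [3] | −0.0017(1) | 1.2(2) | −0.6(1.4) | 0.4(1.6) |
| $E,3$ | **−0.0156(6)** | **0.813(4)** | **−0.774(9)** | **0.979(11)** |
| Ref. [3] | −0.014(3) | | | |
| $T,2$ | **0.0417(5)** | **1.814(7)** | **20.4(4)** | **−21.1(4)** |
| Ref. [3] | 0.041(2) | 1.6(6) | −9(3) | 8.4(2.4) |
| $T,3$ | **0.0463(5)** | **1.920(8)** | **2.25(3)** | **−2.97(4)** |
| Ref. [3] | 0.046(1) | | | |

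The errors combine in quadrature the uncertainties of the input and the largest shift produced by varying $p_4$. For $X_{\mathcal O}$, the contributions are as follows.

- Varying $p_4$ gives 1.5, 2.3, 3.4, 0.7, and 0.7%, in the order of the tables.
- The error on $Y_{\mathcal O}$ gives about 0.8%.
- The error on $Q$ gives less than 0.4%, since $X_{\mathcal O}$ varies roughly as $Q^{-0.2}$.
- The error on $\alpha$ gives 1.9% for $X_E$ at $N=2$, and 0.6% at $N=3$.

The amplitudes $\mathcal O_2$ and $\mathcal O_3$ scale essentially as $Q^{1/2}$. For $N=2$ the errors on $T_2$ and $T_3$ are strongly correlated, and $T_2+T_3=-0.647(8)$. Finally, Eq. (8) gives the relation between coupling and correlation length:

$$
\kappa=0.05216(15),\quad 0.0726(3),\quad 0.0865(10)\qquad(N=1,2,3). \tag{23}
$$

### D. Comparison with previous results

The estimates of $X_{E,T}$ are compatible with the final values of Ref. [3] and are more precise. Part of this gain is due to the improved exponents. At large momenta the change is substantial. For $N=2$ the interpolation of Ref. [3] has $T_1\approx1.56$, which is 14% below our value.

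We can make three checks that were not used in the analysis.

First, the spectral functions of Table III are positive, although this was not imposed.

Second, let $\bar o_n=o_n(1+n/\theta_{\mathcal O})$. Equation (22) predicts

$$
-4\bar o_3/\bar o_2=0.882,\ 0.861,\ 0.844,\ 0.928,\ 0.933,
$$

in the order of the tables. The resummed four-loop values [3] are 0.884(4), 0.864(8), 0.852(8), 0.928(4), and 0.936(4).

Third, we compare with the $\epsilon$ expansion. For $N=1$,

$$
\ell_E=2+0.178\,\epsilon+0.247\,\epsilon^2,\qquad \rho_E=1-0.158\,\epsilon^2 .
$$

In two dimensions $G_E\propto m^2[K_1^2(mr)-K_0^2(mr)]$, whose transform is a constant minus a multiple of $\int_0^1dx\,\ln[m^2+x(1-x)q^2]$. Hence $\ell_E=2$ and $\rho_E=1$ at $\epsilon=2$, up to the tiny effect of $S_M^+$. Following Ref. [18], we impose these values through a cubic term. At $\epsilon=1$ this gives $\ell_E=2.26$ and $\rho_E=0.92$, while the sum rules give 2.31(3) and 0.918(16). For the tensor at $N=2$ the sum rules give $\ell_T=2.26$, between the two- and three-loop partial sums 2.18 and 2.32.

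Our result disagrees with the Ising normalization of Ref. [10]. Equations (7) and (23) give

$$
\langle E\rangle=-51.47(12)\,\tau^{1-\alpha}, \tag{24}
$$

whereas Ref. [10] finds the coefficient $-48.7(3)$ from a lattice-to-continuum conversion factor. That value would require $\ell_E=2.98(7)$, far from both estimates above.

Two observations favor Eq. (24). Applying Eq. (9) to the order parameter, with $\Delta_\phi=0.518149$ and $C_\phi=1.051854$ [5], we obtain the amplitudes $2.611(8)$ and $-3.529(10)$. Their sum, $-0.918(8)$, agrees with Bray's $\epsilon$-expansion estimate $-0.9$ [4], while Ref. [10] obtains $-1.10(3)$. Moreover, the direct fits of Ref. [10] give a first-order coefficient about 7% below its exact value. This is the direction expected if the conversion factor was overestimated. A new measurement of that factor would decide the question.

## APPENDIX A: THREE-LOOP CALCULATION IN THE ε EXPANSION

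We set $e=\epsilon/2$ and divide each loop by $\Gamma(1+e)/(4\pi)^{d/2}$. In this normalization $u^*=3\epsilon/(N+8)+O(\epsilon^2)$. The propagator mass $\mu$ is defined by $\mu^2=\Gamma^{(2)}(0)$ and set to one. Then $m^2\equiv\xi^{-2}=Z_\phi\mu^2$, with

$$
Z_\phi=1+\frac{N+2}{18}\,u^2S'.
$$

Here $S(k)$ is the sunset integral, and primes denote derivatives with respect to the squared momentum at zero.

Summing chains of bubbles gives $\widetilde G_{\mathcal O}\propto\Pi/(1+n_{\mathcal O}u\Pi/2)$, where

$$
\Pi=I_1+\frac{u^2}{2}\,\Pi_3,\qquad \Pi_3=\frac{2(N+2)}9\,I_4+v_{\mathcal O}I_5. \tag{A1}
$$

The diagrams are numbered as in Ref. [3]. $I_1$ is the bubble, $I_4$ has a subtracted sunset on one line, and $I_5$ has a bubble exchanged between the two lines. The group factors are $n_E=v_E=(N+2)/3$, $n_T=2/3$, and $v_T=(N+6)/9$.

The condition defining $\ell_{\mathcal O}$ reduces to $\Pi^{\rm crit}(q)=\Pi(0)$. We have $I_1(0)=1/e$, and $I_1^{\rm crit}=1/e$ at $\ln q^2=\ell_0$, where

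$$
\ell_0=\frac1e\ln\frac{\Gamma(1-e)^2}{\Gamma(2-2e)}.
$$

Let $I_j^c$ be the massless integrals at this momentum, and $\delta I_j=I^c_j-I_j(0)$. Solving to order $u^2$,

$$
\ell_{\mathcal O}=\ell_0+u^2\left[\frac{N+2}{18}\,(2\,\delta I_4-S')+\frac{v_{\mathcal O}}2\,\delta I_5\right]. \tag{A2}
$$

At the fixed point $m\partial_m\widetilde G_{\mathcal O}(0)=-2\theta_{\mathcal O}\chi_{\mathcal O}$. Hence $\rho_{\mathcal O}=12\,m^2\Pi'/[m\partial_m\Pi(0)]$, that is,

$$
\rho_{\mathcal O}=1+u^2\left[\frac{N+2}{18}(1-2e)S'-3\Pi_3'-\frac{3e}2\,\Pi_3(0)\right]. \tag{A3}
$$

Let $D_n(x)$ be the Fourier transform of $(k^2+1)^{-n}$, with $D=D_1$, and let $\vartheta=r\partial_r$. The massive integrals are

$$
\begin{aligned}
I_4(0)&=\int D^3\,[D_3-D_3(0)], & I_4'&=-\frac1d\int D^3\,[\Psi-\Psi(0)],\\
I_5(0)&=\int D^2D_2^2, & I_5'&=-\int D^2D_2\left[\frac23D_3+\frac{r^2D_2}{12d}\right],
\end{aligned}
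$$

where $\Psi=4D_5-2eD_4$, and $S'=-\frac1{2d}\int r^2D^3$. The identities

$$
2D_2=-(\vartheta+d-2)D,\qquad r^2D_n=4n(n+1)D_{n+2}+2n(d-2n-2)D_{n+1}
$$

reduce them to $U_{j,k}=\int r^{2k}D^{L-j}(\vartheta D)^j$ with $L=3,4$. Integration by parts and the field equation give

$$
[d+2k-j(d-2)]\,U_{j,k}+(L-j)\,U_{j+1,k}+j\,U_{j-1,k+1}=D(0)^{L-1}\delta_{j,1}\delta_{k,-1}. \tag{A4}
$$

This holds for $k\ge0$, and for $k=-1$ with $j\ge1$; here $D(0)=-1/[e(1-e)]$.

Only two known integrals are then needed [19]:

$$
\begin{aligned}
\int D^3&=-\frac3{2e^2}-\frac9{2e}-\frac{21}2+3\lambda+O(e),\\
P_0\equiv\int D^4&=\frac2{e^3}+\frac{23}{3e^2}+\frac{35}{2e}+\frac{275}{12}+\left(\frac{112}3\zeta(3)-\frac{189}8\right)e+O(e^2).
\end{aligned}
$$

For $P_k=\int r^{2k}D^4$, Eq. (A4) yields $8eP_1=(1-2e)(2-3e)(3-e)P_0-12/e^3$, and

$$
P_1=-\frac8{3e^2}-\frac{32}{3e}-\frac{104}3+28\zeta(3),\qquad P_2=\frac{16}{3e}-\frac23-21\zeta(3).
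$$

Up to $O(e)$ we then find

$$
\begin{aligned}
S'&=-\frac1{4e}-\frac38+\frac23\lambda,\\
I_4(0)&=-\frac1{12e^2}-\frac1{4e}-\frac7{12}+\frac72\zeta(3)-\frac32\lambda,\\
I_4'&=\frac1{48e}+\frac7{64}-\frac{49}{128}\zeta(3)+\frac\lambda4,\\
I_5(0)&=\frac1{3e^3}+\frac1{3e^2}+\frac1{3e}+\frac13-\frac73\zeta(3),\\
I_5'&=-\frac1{6e^2}-\frac1{6e}-\frac{17}{96}+\frac{35}{64}\zeta(3).
\end{aligned}\tag{A5}
$$

The massless integrals at $\ln q^2=\ell_0$ are the standard ones in the $G$ scheme [20]:

$$
I_4^c=-\frac1{12e^2}-\frac3{8e}-\frac{79}{48},\qquad
I_5^c=\frac1{3e^3}+\frac1{3e^2}+\frac1{3e}-\frac73+\frac{14}3\zeta(3). \tag{A6}
$$

All poles cancel in Eqs. (A2) and (A3). Setting $u=u^*$ gives Eqs. (12) and (13).

## APPENDIX B: FOUR-LOOP EXPANSION OF $Y_{\mathcal O}$

In three dimensions we write $\widetilde G_{\mathcal O}\propto\Pi/(1+w\Pi)$, with

$$
\Pi=\sum_{n\ge0}\frac{1+\delta_n}{2n+1}\left(-\frac{q^2}{4\mu^2}\right)^n .
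$$

The corrections $\delta_n=O(\bar g^2)$ come from the irreducible diagrams 4, 5, 9, 10, and 11 of Ref. [3]. Expanding in $q^2$,

$$
Y_{\mathcal O}=Z_\phi\left[\frac35(1+\delta_2-\delta_1)-\frac{w\,(1+\delta_1)}{3(1+w)}\right]+O(\bar g^4). \tag{B1}
$$

The renormalization constants of Ref. [3] give

$$
w=\omega_{\mathcal O}\,\bar g\,Z_\phi^{1/2}\left[1+\bar g+\frac{27N^2+350N+1348}{27(N+8)^2}\,\bar g^2\right],\qquad
Z_\phi=1-\frac{N+2}{(N+8)^2}\left(\frac4{27}\bar g^2+0.106993\,\bar g^3\right),
$$

where $\omega_E=(N+2)/(N+8)$ and $\omega_T=2/(N+8)$.

From the integrals tabulated there we obtain, for the energy,

$$
\delta_1=\frac{7.548\,(N+2)}{(N+8)^2}\,\bar g^2+O(\bar g^3),\qquad
\delta_2-\delta_1=\frac{N+2}{(N+8)^2}\left(3.1846\,\bar g^2+2.6243\,\bar g^3\right),
$$

and for the tensor,

$$
\begin{aligned}
\delta_1&=\frac{2.4645N+15.096}{(N+8)^2}\,\bar g^2+O(\bar g^3),\\
\delta_2-\delta_1&=\frac{1.1578N+6.3692}{(N+8)^2}\,\bar g^2+\frac{1.2832N^2+13.772N+41.989}{(N+8)^3}\,\bar g^3.
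\end{aligned}
$$

Substitution in Eq. (B1) gives Table I.
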